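# When can linear augmentation stabilize a stationary solution? Exact criteria and a complexity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear augmentation targets a stationary solution by coupling the system to one decaying variable. Examples have shown that particular couplings can fail. This work asks whether any coupling succeeds. For planar systems we give a closed-form necessary and sufficient condition, and find an open set of systems for which every coupling fails. In arbitrary dimension we prove that normal Jacobians are the worst case, and characterize the sets of unstable eigenvalues that guarantee success. A single real eigenvalue always does, and a complex pair $a\pm i\omega$ does exactly when $\omega>a/\sqrt3$. With two real unstable eigenvalues, deciding whether the scheme can succeed is already complete for the existential theory of the reals, and hence NP-hard.

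## I. Introduction

Turning oscillatory motion into a stable stationary state is a basic task in the control of nonlinear systems [1]. It can be done by coupling to a damped environment [2], or by the closely related linear augmentation of Sharma *et al.* [3], in which one linear variable steers the system to a chosen stationary solution. Linear augmentation has also been used to control bistability and hidden attractors; see Ref. [4] for a review.

Karnatak [5] showed that the scheme can fail. For the harmonic oscillator, the Duffing oscillator and two predator–prey models, he coupled the first variable, the second, or both equally, and found that the outcome depends on this choice. He raised the general question of which systems, parameters and couplings allow stabilization. His examples are all planar, and each of his targets is stabilized by at least one of the three couplings. We know of no later general criterion for the existence of a successful coupling.

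Here we treat all couplings at once. We solve the planar problem exactly (Theorem 1). In any dimension, we determine which unstable eigenvalues guarantee success whatever the rest of the system is (Theorems 2 and 3). Finally, we show that the general question has no polynomial-time test unless P = NP, even with only two unstable directions (Theorem 4).

The closest complexity results concern static output feedback, where one seeks a gain $K$ that makes $A+BKC$ stable. Blondel and Tsitsiklis proved NP-hardness for bounded gains [6]. The unconstrained problem was recently shown to be NP-hard [7] and complete for the existential theory of the reals [8]. There the input and output matrices are prescribed. In linear augmentation only $A$ is given, and the single input vector and output vector are free apart from being equal. Those theorems do not cover this case, and we use a direct reduction.

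Section II sets up the problem. Section III treats planar systems, systems with prescribed unstable eigenvalues, and systems with two unstable directions. Section IV is a summary, and Appendices A and B contain the hardness proof.

## II. Linear augmentation

Let $f$ be a smooth vector field on $\mathbb R^N$ with $f(x^*)=0$. The augmented system is

$$\dot x=f(x)+\varepsilon u,\qquad \dot u=-ku-\varepsilon^T(x-x^*),\tag{1}$$

with coupling vector $\varepsilon\in\mathbb R^N$ and decay constant $k>0$. If $A=Df(x^*)$, the Jacobian at $(x^*,0)$ is

$$M(A,\varepsilon,k)=\begin{pmatrix}A&\varepsilon\\-\varepsilon^T&-k\end{pmatrix}.$$

A matrix or polynomial is *Hurwitz* if all its eigenvalues or roots have negative real parts. As in Ref. [5], we judge stability by eigenvalues, and call $A$ *stabilizable* if $M$ is Hurwitz for some $\varepsilon$ and $k>0$. An eigenvalue is called *unstable* if its real part is nonnegative.

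Taking a Schur complement gives

$$\det(s-M)=\det(s-A)\,[s+k+g(s)],\qquad g(s)=\varepsilon^T(s-A)^{-1}\varepsilon.\tag{2}$$

**Lemma 1.** *Let $A=\sum_{j=1}^n\lambda_jP_j$ be diagonalizable, with distinct eigenvalues $\lambda_j$ and spectral projections $P_j$. Put $p(s)=\prod_j(s-\lambda_j)$ and $r_j=\varepsilon^TP_j\varepsilon$. Then*

$$\det(s-M)=\frac{\det(s-A)}{p(s)}\,\chi(s),$$

*where $\chi=s^{n+1}+a_1s^n+\dots+a_{n+1}$ is the unique such polynomial with*

$$a_1=k-\sum_j\lambda_j,\qquad \frac{\chi(\lambda_j)}{p'(\lambda_j)}=r_j\quad(1\le j\le n).\tag{3}$$

*Proof.* We have $g=\sum_jr_j/(s-\lambda_j)$, so $\chi=p\,(s+k+g)$ satisfies (3). The difference of two solutions has degree less than $n$ and has $n$ zeros. ∎

## III. Classes of systems

### A. Planar systems

Let $N=2$. Write $\tau=\operatorname{tr}A$ and $\Delta=\det A$, and let $\mu$ be the smaller eigenvalue of $(A+A^T)/2$. Write $\varepsilon=\sqrt e\,\hat\varepsilon$ with $|\hat\varepsilon|=1$, and set

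$$\sigma=\tau-\hat\varepsilon^TA\hat\varepsilon .$$

This is the diagonal entry of $A$ in the direction perpendicular to the coupling. For $\sigma\ge0$ define

$$\Delta_c(\sigma)=\begin{cases}\tau^2\sigma/(\tau+\sigma),&\tau>0,\\0,&\tau\le0.\end{cases}$$

**Theorem 1.** *The direction $\hat\varepsilon$ stabilizes $A$ for some $e,k>0$ if and only if either $\sigma<0$, or $\sigma\ge0$ and $\Delta>\Delta_c(\sigma)$. The matrix $A$ is stabilizable if and only if either $\mu<0$, or $\mu\ge0$ and $\Delta>\Delta_c(\mu)$.*

*Proof.* The adjugate of $s-A$ is $(s-\tau)I+A$. Hence (2) is a cubic with coefficients

$$a_1=k-\tau,\qquad a_2=\Delta-k\tau+e,\qquad a_3=k\Delta-e\sigma.$$

By the Routh–Hurwitz criterion, it is Hurwitz exactly when $a_1>0$, $a_3>0$ and $a_1a_2>a_3$.

Suppose that $\sigma<0$, or that $\sigma=0$ and $\Delta>0$. Fix $k>\max(0,\tau-\sigma)$. Then $a_1>0$, and $a_1a_2-a_3$ is affine in $e$ with positive slope $k-\tau+\sigma$. All three inequalities hold for large $e$.

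If $\sigma\ge0$ and $\Delta\le0$, then $a_3\le0$ and stabilization is impossible.

Finally let $\sigma>0$ and $\Delta>0$. We need $k>\max(0,\tau)$, $e<k\Delta/\sigma$ and $a_2>0$. These force

$$\psi(k):=\Delta+k(\Delta/\sigma-\tau)>0.$$

Conversely, suppose $\psi(k)>0$ for such a $k$. As $e$ increases to $k\Delta/\sigma$ we have $a_3\to0^+$ and $a_2\to\psi(k)$, so all three inequalities eventually hold. For $\tau\le0$, $\psi(k)$ is positive for every $k>0$. For $\tau>0$, since $\psi$ is affine and $\psi(0)>0$, a suitable $k>\tau$ exists exactly when $\psi(\tau)>0$. This is the inequality $\Delta>\Delta_c(\sigma)$.

The second statement follows because the minimum of $\sigma$ over all directions is $\mu$, and $\Delta_c$ is nondecreasing. ∎

The quantity $\sigma$ explains the examples of Ref. [5] and extends them to all directions.

- For the harmonic oscillator, $e\sigma=(\omega^2-1)\varepsilon_1\varepsilon_2$. When this is positive, strong coupling makes $a_3$ negative and destroys stability.
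- For the Duffing origin, $\Delta=-1$ and $e\sigma=-2\varepsilon_1\varepsilon_2$. The successful directions are exactly those with $\varepsilon_1\varepsilon_2>0$.
- For the predator–prey origin, $A=\operatorname{diag}(r,-\gamma)$ and $e\sigma=r\varepsilon_2^2-\gamma\varepsilon_1^2$. The successful directions are exactly those with $|\varepsilon_2|<\sqrt{\gamma/r}\,|\varepsilon_1|$.

A stronger kind of failure occurs on the open set

$$\mu>0,\qquad \Delta<\frac{\tau^2\mu}{\tau+\mu}.\tag{4}$$

If $A$ satisfies (4), so does $A-\eta I$ for some $\eta>0$. Therefore $M(A,\varepsilon,k)-\eta I=M(A-\eta I,\varepsilon,k+\eta)$ is never Hurwitz. The target thus keeps an eigenvalue with real part at least $\eta$ for **every** $\varepsilon$ and $k$, and is unstable for the nonlinear system too.

The set (4) contains all diagonal matrices with positive diagonal, such as the Jacobian at the extinction state of two competing logistic species. It also contains the Stuart–Landau focus $\left(\begin{smallmatrix}a&-\omega\\\omega&a\end{smallmatrix}\right)$ when $|\omega|<a/\sqrt3$.

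### B. Systems with prescribed unstable eigenvalues

If $A$ is normal, its spectral projections are orthogonal. The residues $r_j=|P_j\varepsilon|^2$ of $g$ are then nonnegative and equal on conjugate pairs. Every matrix can realize all such residues.

**Theorem 2.** *Let $A$ be any real matrix, with eigenvalues $\lambda_1,\dots,\lambda_N$ listed with multiplicity. Let $w_j\ge0$ be weights that are equal on conjugate pairs. Then there is a real vector $\varepsilon$ with*

$$\varepsilon^T(s-A)^{-1}\varepsilon=\sum_j\frac{w_j}{s-\lambda_j},\qquad |\varepsilon|^2=\sum_jw_j.\tag{5}$$

*Consequently, any spectrum of $M$ attainable for a normal Jacobian is attainable for every Jacobian with the same eigenvalues, using the same $k$ and the same $|\varepsilon|$.*

The proof adapts the variational method for diagonal scaling of positive definite matrices [9] to complex eigenvectors.

*Proof.* First let the eigenvalues be simple and the weights positive. Choose eigenvectors $v_j$ that are real for real eigenvalues and conjugate for conjugate ones. Expand $\varepsilon=\sum_jc_j(\varepsilon)v_j$. On the real vectors with all $c_j(\varepsilon)\ne0$, define

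$$\Phi(\varepsilon)=\tfrac12|\varepsilon|^2-\sum_jw_j\ln|c_j(\varepsilon)|.$$

This function tends to $+\infty$ as $|\varepsilon|\to\infty$, and on bounded sets as any $c_j\to0$. It therefore has a minimizer $\varepsilon$. Differentiating there in a real direction $\xi$ gives

$$\varepsilon^T\xi=\operatorname{Re}\sum_jw_j\frac{c_j(\xi)}{c_j(\varepsilon)}=\sum_jw_j\frac{c_j(\xi)}{c_j(\varepsilon)},$$

because the nonreal terms occur in conjugate pairs. The two outer expressions are complex linear in $\xi$, so they also agree for complex $\xi$. Taking $\xi=c_j(\varepsilon)v_j=P_j\varepsilon$ gives $\varepsilon^TP_j\varepsilon=w_j$, which implies both parts of (5).

In general, add small real multiples of the identity to the diagonal blocks of a real Schur form of $A$, so as to make the eigenvalues simple. Add a small positive number to all weights. The resulting vectors are bounded, by the second part of (5). Any limit point, as the perturbations vanish, satisfies (5).

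The last statement follows from (2). ∎

Now let $\lambda_1,\dots,\lambda_n$ be a list of numbers with nonnegative real parts, closed under conjugation, and put $p(s)=\prod_j(s-\lambda_j)$. Call the list *safe* if every real matrix, of any dimension, whose unstable eigenvalues are exactly this list is stabilizable.

**Theorem 3.** *The following are equivalent.*

1. *The list is safe.*
2. *A real normal $n\times n$ matrix with these eigenvalues is stabilizable.*
3. *The $\lambda_j$ are distinct, and there is a real monic Hurwitz polynomial $\chi$ of degree $n+1$ such that every $\chi(\lambda_j)/p'(\lambda_j)$ is real and positive.*

*Proof.* Statement 1 clearly implies statement 2.

Assume statement 2. By Lemma 1, a repeated eigenvalue would remain an eigenvalue of $M$, so the $\lambda_j$ are distinct. The polynomial $\chi$ of that lemma is Hurwitz, and $\chi(\lambda_j)/p'(\lambda_j)=|P_j\varepsilon|^2\ge0$. This number is nonzero because $\operatorname{Re}\lambda_j\ge0$. So statement 3 holds.

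Assume statement 3, and let $A$ have the given unstable eigenvalues. Let $U$ be the corresponding real invariant subspace, with the Euclidean inner product. Apply Theorem 2 to $A|_U$ with $w_j=\chi(\lambda_j)/p'(\lambda_j)$ to obtain $\varepsilon\in U$, and put $k=a_1+\sum_j\lambda_j>0$. The subspace $U\oplus\mathbb R$ is invariant under $M$. By Lemma 1, the characteristic polynomial of $M$ on it is $\chi$. The remaining eigenvalues of $M$ are the stable eigenvalues of $A$. ∎

The proof is a design rule: choose $\chi$, read off $k$ and the weights, and minimize $\Phi$ on $U$. The condition can also be made explicit in several cases.

**Corollary.** *Write a nonreal unstable eigenvalue as $\lambda=a+i\omega$ with $\omega>0$, and let $\theta=\arg\lambda$.*

*(a) One real unstable eigenvalue is safe. A list containing two or more real eigenvalues is not.*

*(b) The pair $\lambda,\bar\lambda$ is safe if and only if $\theta>\pi/6$, that is, $\omega>a/\sqrt3$.*

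*(c) The triple $\lambda_0,\lambda,\bar\lambda$ with $\lambda_0\ge0$ is safe if and only if $4\theta>\pi/2+\arg(\lambda-\lambda_0)$.*

*(d) A list of distinct eigenvalues, of any length, is safe if*

$$\sum_{l\ne j}\frac{\operatorname{Re}\lambda_l}{|\lambda_j-\lambda_l|}<\frac14\qquad\text{for every }j.$$

*Proof.* (a) A real monic Hurwitz polynomial has positive coefficients, so it is positive on $[0,\infty)$. For $n=1$ we have $p'=1$. At consecutive simple real roots, $p'$ has opposite signs.

(b), (c) A real monic Hurwitz polynomial of degree $d$ is a product of linear and quadratic factors with positive coefficients. Since $0<\theta\le\pi/2$, their arguments at $\lambda$ lie in $(0,\theta)$ and $(0,2\theta)$ respectively. The total argument lies in $(0,d\theta)$, and the polynomials $(s+\alpha)^d$ with $\alpha>0$ attain every value in this interval. The total must equal $\arg p'(\lambda)$ modulo $2\pi$.

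In (b), $d=3$ and $p'(\lambda)=2i\omega$. In (c), $d=4$ and $p'(\lambda)=2i\omega(\lambda-\lambda_0)$, whose argument lies in $(\pi/2,3\pi/2)$. The condition at $\lambda_0$ is automatic because $p'(\lambda_0)>0$.

(d) Choose $b_l>2\operatorname{Re}\lambda_l$, equal on conjugate pairs, with $\sum_{l\ne j}b_l/|\lambda_j-\lambda_l|<1/2$ for all $j$. The polynomial

$$q(s)=p(s)\Big[1+\sum_l\frac{b_l}{s-\lambda_l}\Big]$$

does not vanish at any $\lambda_l$. Let $s$ be a root of $q$, and let $\lambda_j$ be a nearest member of the list. Then $|s-\lambda_l|\ge|\lambda_j-\lambda_l|/2$, so $\xi=\sum_{l\ne j}b_l/(s-\lambda_l)$ satisfies $|\xi|<1$. Now $s=\lambda_j-b_j/(1+\xi)$ and $\operatorname{Re}\,(1+\xi)^{-1}>1/2$. Hence $\operatorname{Re}s<0$.

Take $\chi=sp+kq$. As $k\to\infty$, $n$ of its roots tend to those of $q$, and the last is $-k+O(1)$. Thus $\chi$ is Hurwitz for large $k$, and $\chi(\lambda_j)/p'(\lambda_j)=kb_j>0$. ∎

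As an application, consider the Lorenz system treated in Ref. [3], with arbitrary positive parameters $P,r,b$. At the origin the characteristic polynomial is $(s+b)[s^2+(P+1)s+P(1-r)]$, which has at most one unstable root. At the other stationary solutions, which exist for $r>1$, it is

$$s^3+(P+b+1)s^2+b(P+r)s+2Pb(r-1).$$

A cubic with positive coefficients has no root with $|\arg s|\le\pi/3$. By (a) and (b), every stationary solution of the Lorenz system is stabilizable at all positive parameter values.

### C. Systems with two unstable directions

For a list that is not safe, the eigenvectors matter. For example, take $\alpha_1,\alpha_2>0$. By Theorem 1, the matrix $\left(\begin{smallmatrix}\alpha_1&0\\b&\alpha_2\end{smallmatrix}\right)$ is not stabilizable when $b=0$, but is stabilizable when $b^2>4\alpha_1\alpha_2$. Once stable directions are added, this dependence can encode any system of polynomial equations.

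The class $\exists\mathbb R$ consists of the problems reducible in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. It contains NP [10].

**Theorem 4.** *Deciding whether a rational matrix is stabilizable is $\exists\mathbb R$-complete. This remains true for diagonalizable triangular matrices with exactly two positive diagonal entries and all other diagonal entries negative.*

*Moreover, for each $\ell\ge1$ there is a stabilizable matrix of this form, with dimension and bit size polynomial in $\ell$, for which all successful values of $k$ lie in an interval of length $16^{-2^\ell}$. For this matrix, every $M$ has an eigenvalue with real part at least $-16^{-2^\ell}$.*

Membership in $\exists\mathbb R$ follows from Lyapunov's theorem: $M$ is Hurwitz exactly when $M^TX^TX+X^TXM=-I$ has a real solution $X$. The other assertions are proved in Appendices A and B.

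The number two is optimal, since a matrix with at most one unstable eigenvalue is always stabilizable. The second statement shows that a parameter scan which finds no stable region is not a proof of failure, even at exponentially fine resolution.

## IV. Summary

For planar systems, the success of linear augmentation is decided by the trace and determinant of the Jacobian and the smaller eigenvalue of its symmetric part. The failures reported in Ref. [5] can be removed by changing the coupling, whereas those on the open set (4) cannot.

In higher dimensions, a set of unstable eigenvalues guarantees success exactly when the corresponding normal matrix is stabilizable. We made this condition explicit for up to three unstable eigenvalues, and gave a sufficient test for any number. One unstable direction can always be stabilized, while two already make the decision problem $\exists\mathbb R$-complete.

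These results concern local stability. Basins of attraction and constraints such as positivity of populations, both emphasized in Ref. [5], depend on the nonlinear terms and need a separate analysis.

## Appendix A: Quadratic equations with a small slack

We use two published results.

- It is $\exists\mathbb R$-hard to decide whether integer polynomials $F_i$ of degree at most two have a common zero in the unit ball [11, Lemma 3.9].
- Let an integer polynomial of degree at most four in $\nu\ge2$ variables be positive on the ball $|\xi|\le2$. Then its minimum there is at least $(2^{4-\nu/2}\tilde H4^\nu)^{-\nu8^\nu}$, where $\tilde H$ is the larger of $2\nu+2$ and its largest absolute coefficient. This is a special case of [12, Theorem 1].

By adding one variable, we may assume that $|\xi|^2-1$ is among the $F_i$, and ask simply whether the system $F_i(\xi)=0$ is solvable. Apply the second result to $\sum_iF_i^2$. It lets us compute an integer $\ell$, polynomially bounded in the input size, such that for an unsolvable system

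$$\max_i|F_i(\xi)|\ge\beta:=4^{-2^\ell}\qquad\text{whenever }|\xi|\le2.\tag{A1}$$

We generate $\beta$ by repeated squaring. This is a standard device for passing from equations to strict inequalities [10, 13].

Introduce variables $z=(z_0,\xi,t_0,\dots,t_\ell,t')$ and write $t=t_\ell$. Let $G$ run through the quadratic forms

$$z_0^2F_i(\xi/z_0),\qquad z_0t_0-z_0^2/4,\qquad z_0t_{i+1}-t_i^2\quad(0\le i<\ell).$$

Choose a positive integer $K$ at least three times the sum of the absolute coefficients of each $G$. Define

$$Q_1=z_0^2,\qquad Q_2=|z|^2/3,$$

and let $Q_3,\dots,Q_m$ be the forms $Q_2+G/K$. All the $Q_j$ are rational and positive semidefinite. Put $E(z)=\max_j|Q_j(z)-1|$.

**Lemma 2.** *(a) If the system is solvable, there is a $z$ with $E(z)=0$ and $t\ne0$.*

*(b) If $E(z)\le1/(64K)$, then $|t|\le2\beta+32KE(z)$. If in addition the system is unsolvable, then $|t|\le40KE(z)$.*

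*Proof.* (a) Take $z_0=1$, a solution $\xi$, and $t_i=4^{-2^i}$. Since $|\xi|=1$ and $\sum_it_i^2<1$, we can choose $t'$ so that $|z|^2=3$.

(b) We have $|z_0^2-1|\le1/64$ and $|G(z)|\le2KE$. Hence $\hat z=z/z_0$ satisfies $|\hat z|\le2$ and

$$|G(\hat z)|\le\gamma:=4KE\le1/16.$$

The errors $D_i=|\hat t_i-4^{-2^i}|$ obey $D_0\le\gamma$ and $D_{i+1}\le\gamma+D_i(\tfrac12+D_i)$. By induction $D_i\le4\gamma$. Therefore $|t|\le2|\hat t_\ell|\le2\beta+8\gamma$. For an unsolvable system, (A1) applied to $\hat\xi$ gives $\beta\le\gamma$, so $|t|\le10\gamma$. ∎

## Appendix B: Hardness with two unstable eigenvalues

We build a matrix for which any Hurwitz polynomial in Lemma 1 must be extremely close to a pure power of $s$. This nearly fixes all the residues, which in turn forces $Q_j(z)\approx1$ for every $j$.

### 1. The eigenvalues

Put $d=2m+2$, $\delta=1/(4m)$ and $L=(2m)^{m+3}$. Let $p$ be the monic polynomial with the $2m+1$ roots

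$$2L,\quad\delta,\quad-1,\ -2,\ \dots,\ -(2m-2),\quad-L.$$

Their sum $k_0$ is positive. Since $d$ is even, the numbers $\lambda^d/p'(\lambda)$ alternate in sign along this list, starting and ending with a positive one.

Label the roots as follows:

- $\lambda_0=-L$;
- $\lambda_1=\delta$, and $\lambda_j=-2(j-1)$ for $2\le j\le m$;
- $\lambda_{m+1},\dots,\lambda_{2m}$ are the remaining roots, including $2L$.

Then $\rho_j=\lambda_j^d/p'(\lambda_j)$ is negative exactly for $1\le j\le m$. For these $j$ we have $|\rho_j|\le(2m)^d$, because the roots are at least $1$ apart. Also

$$\rho_0=\frac{L^{2m+2}}{3L(L+\delta)\prod_{i=1}^{2m-2}(L-i)}\ge\frac{L^2}{6}.$$

Put $R=\rho_0/m$, and for $1\le j\le m$ define

$$c_j=-\frac R{\rho_j},\qquad\theta_j=\frac{c_j-1}{2c_j},\qquad\kappa_j=\frac{4Rc_j}{c_j^2-1}.$$

The bounds above give $c_j\ge(2m)^4/(6m)\ge3$, so $0<\theta_j<1/2$. Direct substitution gives

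$$\theta_j(1-\theta_j)\kappa_j=\frac R{c_j},\qquad c_j\theta_j^2\kappa_j=R-\theta_j\kappa_j=R\,\frac{c_j-1}{c_j+1}\ge\frac R2.\tag{B1}$$

With $T=256K$, define the rational quadratic form

$$H(z)=\sum_{j=1}^mc_j\theta_j^2\kappa_jQ_j(z)-\frac{Rt^2}{T^2}.\tag{B2}$$

It is positive definite, since the term $j=2$ alone is at least $R|z|^2/6$. We also write $H$ for its matrix.

### 2. The matrix

Any rational positive semidefinite form can be written in polynomial time as a sum of squares of rational linear forms. Indeed, symmetric elimination writes it as a positive rational combination of such squares. Each coefficient $a/b=ab/b^2$ is a sum of polynomially many rational squares, by the binary expansion of $ab$, because every power of two is a square or twice a square.

We can therefore compute rational matrices $B_1,\dots,B_m$ and $C$ with

$$|B_jz|^2=\frac{\kappa_j}{\kappa_1}Q_j(z),\qquad CC^T=\kappa_1H^{-1}.$$

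Take $B_1$ to be the single row with $B_1z=z_0$, and append a zero column to $C$. For a vector $y_0$, set

$$z=Cy_0/\sqrt{\kappa_1},\qquad v_j=B_jCy_0\quad(1\le j\le m).$$

Then $v_j$ depends only on $z$, and $|v_j|^2=\kappa_jQ_j(z)$. The matrix $C$ has full row rank and a nonzero kernel. By the minimum-norm formula,

$$\text{for each prescribed }z,\ \ |y_0|^2\text{ takes exactly the values in }[H(z),\infty).\tag{B3}$$

The state space consists of the vectors $(y_0,y_1,\dots,y_{2m})$. For $1\le j\le m$, the block $y_j$ has the dimension of $v_j$. For $j>m$ it is a scalar, and we put $v_j=0$. Define $A$ by

$$y_0\mapsto\lambda_0y_0,\qquad y_j\mapsto\lambda_jy_j+(\lambda_0-\lambda_j)v_j\quad(j\ge1).$$

This matrix is rational, lower triangular and computable in polynomial time. Its only nonnegative diagonal entries are $\delta$ and $2L$, each occurring once.

The matrix is diagonalizable. For $\varepsilon=(y_0,\dots,y_{2m})$ we have $P_0\varepsilon=(y_0,v_1,\dots,v_{2m})$. For $j\ge1$, the vector $P_j\varepsilon$ has $y_j-v_j$ in block $j$ and zeros elsewhere. Thus

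$$r_0=|y_0|^2+\sum_{j=1}^my_j^Tv_j,\qquad r_j=y_j^T(y_j-v_j)\quad(j\ge1).$$

All repeated eigenvalues of $A$ are negative. By Lemma 1, $M$ is Hurwitz if and only if there is a real Hurwitz polynomial $\chi=s^d+a_1s^{d-1}+\dots+a_d$ with

$$k=k_0+a_1,\qquad r_j=\rho_jh_j\quad(0\le j\le2m),\qquad\text{where } h_j=\chi(\lambda_j)/\lambda_j^d.\tag{B4}$$

### 3. A solvable system gives a stabilizable matrix

Take $z$ from Lemma 2(a), so that $|v_j|^2=\kappa_j$ for $1\le j\le m$. Take $\chi=(s+\alpha)^d$ and $k=k_0+d\alpha$ with small $\alpha>0$. Every $h_j$ tends to $1$ as $\alpha\to0$.

For $j>m$, put $y_j=\sqrt{\rho_jh_j}$. For $1\le j\le m$, put $y_j=\vartheta_jv_j$, where

$$\vartheta_j(1-\vartheta_j)=\theta_j(1-\theta_j)h_j.$$

Because $\theta_j\ne1/2$, this equation has a real solution with $\vartheta_j\to\theta_j$. By (B1), the equations (B4) now hold for all $j\ge1$.

The remaining equation is $|y_0|^2=mRh_0-\sum_{j=1}^m\vartheta_j\kappa_j$. By (B1) and (B2), its right side tends to

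$$\sum_{j=1}^m(R-\theta_j\kappa_j)=H(z)+Rt^2/T^2>H(z).$$

By (B3), a suitable $y_0$ exists for small $\alpha$. Hence $A$ is stabilizable.

### 4. A stabilizable matrix gives a solvable system

Suppose that (B4) holds with $\chi$ Hurwitz. All the $a_i$ are positive, so

$$\eta:=h_1-1=\sum_ia_i\delta^{-i}>0.$$

For $j\ne1$ we have $|\lambda_j|\ge1$, and therefore

$$|h_j-1|\le\sum_ia_i\le\delta\eta.\tag{B5}$$

It follows that

$$r_0+\sum_{j=1}^mc_jr_j=R\Big(mh_0-\sum_{j=1}^mh_j\Big)\le R(2m\delta-1)\eta=-\frac{R\eta}2.$$

Put $e_j=y_j-\theta_jv_j$ and $\zeta=|t|/T$. Completing squares and using (B2) and (B3), the left side equals

$$|y_0|^2+\sum_{j=1}^mc_j|e_j|^2-\sum_{j=1}^mc_j\theta_j^2\kappa_jQ_j(z)\ \ge\ \sum_{j=1}^mc_j|e_j|^2-R\zeta^2.$$

Combining the two estimates gives

$$\frac1R\sum_{j=1}^mc_j|e_j|^2+\frac\eta2\le\zeta^2.\tag{B6}$$

In particular $t\ne0$.

For $1\le j\le m$, substitute $y_j=e_j+\theta_jv_j$ into $r_j=-Rh_j/c_j$. Using $2\theta_j-1=-1/c_j$ and (B1), we get

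$$Q_j(z)-h_j=\frac{c_j|e_j|^2-e_j^Tv_j}{R}.$$

By (B5) and (B6), we have $|h_j-1|\le\eta\le2\zeta^2$ and $c_j|e_j|^2/R\le\zeta^2$. Also

$$\frac{|e_j^Tv_j|}{R}\le\zeta\sqrt{\frac{4Q_j}{c_j^2-1}}\le\zeta\sqrt{Q_j}.$$

Hence

$$|Q_j(z)-1|\le3\zeta^2+\zeta\sqrt{Q_j(z)}.\tag{B7}$$

Let $\bar Q=\max_jQ_j(z)$. Since $t^2\le|z|^2\le3\bar Q$, inequality (B7) gives

$$\bar Q-1\le(9/T^2+\sqrt3/T)\,\bar Q\le\bar Q/4.$$

So $\bar Q\le4/3$ and $\zeta\le2/T$. Using (B7) once more,

$$E(z)\le2\zeta=\frac{|t|}{128K}\le\frac1{64K}.\tag{B8}$$

If the system were unsolvable, Lemma 2(b) would give $|t|\le\frac{40}{128}|t|$, contradicting $t\ne0$. Thus $A$ is stabilizable exactly when the system is solvable. This proves $\exists\mathbb R$-hardness.

### 5. Narrow stability windows

Apply the construction to the solvable equation $\xi_1^2+\xi_2^2=1$, with any $\ell\ge1$. The resulting matrix is stabilizable and has size polynomial in $\ell$.

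For any successful $(\varepsilon,k)$, inequality (B8) and Lemma 2(b) give $|t|\le2\beta+|t|/4$, so $\zeta\le\beta$. By (B5) and (B6),

$$0<k-k_0=a_1\le\delta\eta\le2\delta\zeta^2\le\beta^2=16^{-2^\ell}.$$

The roots of $\chi$ are eigenvalues of $M$. Their real parts are negative and sum to $-a_1$, so each is at least $-16^{-2^\ell}$. This completes the proof of Theorem 4. ∎

## References

[1] G. Saxena, A. Prasad and R. Ramaswamy, Phys. Rep. **521**, 205 (2012).

[2] V. Resmi, G. Ambika and R. E. Amritkar, Phys. Rev. E **84**, 046212 (2011).

[3] P. R. Sharma, A. Sharma, M. D. Shrimali and A. Prasad, Phys. Rev. E **83**, 067201 (2011).

[4] N. Punetha *et al.*, "Augmented dynamics of nonlinear systems: A review," EPL **145**, 13001 (2024).

[5] R. Karnatak, "Revisiting linear augmentation for stabilizing stationary solutions: potential pitfalls and their application," arXiv:1502.04352; published version in PLoS ONE **10**, e0142238 (2015).

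[6] V. D. Blondel and J. N. Tsitsiklis, SIAM J. Control Optim. **35**, 2118 (1997).

[7] J. Löfberg, arXiv:2609.16886; A. A. Ahmadi, A. Chaudhry, I. Narang and Y. Tang, arXiv:2609.20636; G. Barkai and I. Shames, arXiv:2609.38728 (2026).

[8] Z. Liu, "Computational complexity of static output feedback stabilization," arXiv:2610.00390 (2026).

[9] A. W. Marshall and I. Olkin, Numer. Math. **12**, 83 (1968); L. Khachiyan and B. Kalantari, SIAM J. Optim. **2**, 668 (1992).

[10] M. Schaefer and D. Štefankovič, Theory Comput. Syst. **60**, 172 (2017).

[11] M. Schaefer, "Realizability of graphs and linkages," in *Thirty Essays on Geometric Graph Theory*, edited by J. Pach (Springer, 2013), p. 461.

[12] G. Jeronimo, D. Perrucci and E. Tsigaridas, SIAM J. Optim. **23**, 241 (2013); arXiv:1112.0544.

[13] M. Schaefer and D. Štefankovič, "Beyond the existential theory of the reals," arXiv:2210.00571.
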